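\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\tlogd}{\mathcal{T}_{X}(-\log D)}
\newcommand{\zlog}{\Omega^{1,\mathrm{cl}}_{X}(\log D)}

\begin{document}

\title[Prequantization of log Picard algebroids]{Prequantization of log Picard algebroids\\ by extension across the divisor}
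\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gualtieri and Luk proved that a locally trivial log Picard algebroid on a smooth projective variety is the Atiyah algebroid of a meromorphic line bundle exactly when it has integral periods on the divisor complement. Their proof compares two classifications obtained from mixed Hodge theory. We give a direct proof: we prequantize on the complement by Weil's construction, and extend the resulting line bundle using the frames which are horizontal for local flat connections of the algebroid. The argument needs only \v{C}ech cocycles and rank one monodromy. It applies to a normal crossings divisor in any complex manifold, and shows that every prequantization on the complement has a unique extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec 1}

The differential operators of order at most one on a holomorphic line bundle form its Atiyah algebroid~\cite{Atiyah}, the basic example of a Picard algebroid in the sense of Be{\u\i}linson and Bernstein~\cite{BB}. A Picard algebroid of this form is called \emph{prequantizable}, and a classical argument of Weil~\cite{Weil} shows that integrality of the periods is the only condition. Gualtieri and Luk~\cite{GL} introduced a logarithmic version of these algebroids, for a simple normal crossings divisor $D$ in a smooth projective variety $X$. Their main theorem~\cite[Theorem 3.22]{GL} says that a locally trivial log Picard algebroid comes from a \emph{meromorphic} line bundle if and only if its periods on $U=X\setminus D$ are integral.

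The proof in~\cite{GL} classifies both kinds of object and then compares the answers. The algebroids are identified with $F^1\cap W_3\subset H^2(U,\CC)$, using Poincar\'e residues and the degeneration of the logarithmic Hodge--de Rham spectral sequence. The Chern classes of the bundles are found by writing the sheaf of meromorphic units as a mapping cone and introducing a weight filtration on integral cohomology, which is then matched with the complex one. Earlier work of Hamm~\cite[Lemma 2.8]{Hamm} offers a second cohomological route, by locating the group of meromorphic line bundles inside the Deligne--Beilinson cohomology of $U$.

We prove the theorem without classifying either kind of object. After fixing the definitions in Section~\ref{sec 2}, we construct the bundle in Section~\ref{sec 3}. Weil's argument, applied on $U$, gives a line bundle $\LL$ on which the algebroid acts. Near a point of $D$, a flat connection of the algebroid makes $\LL$ a flat bundle, and adding a form $\sum\lambda_a\,dz_a/z_a$ to the connection removes the monodromy. This gives a frame of $\LL$. The ratio of two such frames has a logarithmic derivative with at most logarithmic poles, so it is meromorphic, and the frames define the required bundle. The result, Theorem~\ref{main}, holds on any complex manifold. In Section~\ref{sec 4}, which is not needed for this proof, we return to projective $X$ and recover the formulation in terms of the Hodge and weight filtrations.

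The ingredients are classical. Proposition~\ref{weil} is Weil's argument. Multiplying a horizontal section by $\prod z_a^{-\lambda_a}$ is the rank one case of the construction of Deligne's extension of a flat bundle~\cite[II.5]{Deligne70}. Lemma~\ref{unit} appears in the proof of~\cite[Lemma 2.3]{Hamm}, which follows Esnault and Viehweg~\cite[Proposition 2.12]{EV}. What we add is Proposition~\ref{extension}: although $\LL$ need not carry a global flat connection, the Deligne extensions defined by the local flat connections of the algebroid all agree. We include proofs of the classical steps as well.

\section{Logarithmic Picard algebroids}\label{sec 2}

Until Section~\ref{sec 4}, $X$ is any complex manifold, $D$ is a normal crossings divisor, and $j:U=X\setminus D\to X$ is the inclusion. All sheaves are analytic. We put $\ZZ(1)=2\pi i\,\ZZ$, and $V^\circ=V\cap U$ for $V\subset X$ open. A \emph{polydisc} means a coordinate polydisc $V$ in which $D=\{z_1\cdots z_k=0\}$, with $k\geq 0$. The group $\pi_1(V^\circ)$ is then generated by loops $\gamma_1,\dots,\gamma_k$, where $\gamma_a$ is a positively oriented circle in the variable $z_a$. We write $\tlogd$ for the sheaf of vector fields tangent to $D$, $\Omega^1_X(\log D)$ for its dual, and $\zlog$ for the subsheaf of closed forms.

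\begin{Definition}[\cite{GL}]
A \textbf{\textit{log Picard algebroid}} is a holomorphic Lie algebroid $\cA$ with a central section $e$, whose anchor fits into an exact sequence
\[
0\to\OO_X\overset{e}{\to}\cA\to\tlogd\to 0.
\]
Isomorphisms must preserve the bracket, the anchor and $e$. A \textbf{\textit{connection}} is an $\OO_X$-linear splitting $\xi\mapsto\nabla_\xi$ of the anchor, and it is \textbf{\textit{flat}} if it preserves brackets. We call $\cA$ \textbf{\textit{locally trivial}} if $X$ is covered by open sets carrying flat connections.
\end{Definition}

Let $\nabla$ be a flat connection. Every section of $\cA$ is uniquely of the form $\nabla_\xi+fe$, and the Leibniz rule gives
\begin{equation}\label{bracket}
[\nabla_\xi+fe,\nabla_\eta+f'e]=\nabla_{[\xi,\eta]}+(\xi(f')-\eta(f))e.
\end{equation}
The other connections are $\nabla+\alpha:\xi\mapsto\nabla_\xi+\alpha(\xi)e$, for $\alpha\in\Omega^1_X(\log D)$. By~\eqref{bracket}, $\nabla+\alpha$ is flat exactly when $d\alpha=0$. Hence, if $\cA$ is locally trivial, the differences $\nabla^p-\nabla^q$ of flat connections on the sets of an open cover define a class $[\cA]\in H^1(X,\zlog)$, independent of choices.

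\begin{Definition}
Let $c(\cA)\in H^2(U,\CC)$ be the image of $[\cA]|_U$ under the connecting map of
\[
0\to\CC_U\to\OO_U\overset{d}{\to}\Omega^{1,\mathrm{cl}}_U\to0.
\]
We say that $\cA$ has \textbf{\textit{integral periods}} on $U$ if $c(\cA)$ is the image $\nu_\CC$ of a class $\nu\in H^2(U,\ZZ(1))$.
\end{Definition}

\section{Meromorphic line bundles}\label{sec 3}

Let $\OO_X(*D)\subset j_*\OO_U$ be the sheaf of meromorphic functions with poles only along $D$. Its units are recognized by their logarithmic derivatives.

\begin{Lemma}\label{unit}
Let $V\subset X$ be open and let $g$ be a nowhere vanishing holomorphic function on $V^\circ$. Then $g$ is a unit of $\OO_X(*D)$ over $V$ if and only if $dg/g$ extends to a logarithmic form on $V$.
\end{Lemma}

\begin{proof}
We may assume that $V$ is a polydisc. By unique factorization, a unit is locally a Laurent monomial in $z_1,\dots,z_k$ times an invertible holomorphic function, so $dg/g$ is logarithmic. Conversely, suppose that
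\[
\frac{dg}{g}=\sum_{a\leq k}f_a\frac{dz_a}{z_a}+\sum_{a>k}f_a\,dz_a,\qquad f_a\in\OO_X(V).
\]
Let $m_a\in\ZZ$ be the winding number of $g$ along $\gamma_a$. Integrating over circles in the variable $z_a$, Cauchy's formula gives $f_a=m_a$ on a dense subset of $\{z_a=0\}$, hence on all of it. The closed form $dg/g-\sum_{a\leq k} m_a\,dz_a/z_a$ is therefore holomorphic on $V$, and equals $dh$ for some $h\in\OO_X(V)$. Thus $g$ is a constant multiple of $e^hz_1^{m_1}\cdots z_k^{m_k}$.
\end{proof}

\begin{Definition}
A \textbf{\textit{meromorphic line bundle}} is an $\OO_X(*D)$-module $\MM$ which is locally free of rank one. Its \textbf{\textit{Atiyah algebroid}} $\cA_\MM$ is the sheaf of operators on $\MM$ which, in a local frame $s$, have the form
\begin{equation}\label{operator}
hs\mapsto(\xi(h)+fh)\,s,\qquad \xi\in\tlogd,\quad f\in\OO_X.
\end{equation}
A \textbf{\textit{prequantization}} of $\cA$ is a meromorphic line bundle $\MM$ together with an isomorphism $\cA\to\cA_\MM$.
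\end{Definition}

Replacing $s$ by $gs$ replaces $f$ by $f+\xi(g)/g$, so by Lemma~\ref{unit} the definition does not depend on the frame. With the commutator bracket, anchor $\xi$ and $e=1$, the sheaf $\cA_\MM$ is a log Picard algebroid. It is locally trivial, since setting $f=0$ in~\eqref{operator} defines a flat connection $\nabla^s$, which annihilates $s$. Over $U$ these notions reduce to the usual ones for holomorphic line bundles.

\begin{Remark}
In~\cite[Definition 3.18]{GL}, $\cA_\MM$ consists of the first order operators which preserve the filtration by pole order, given locally by the sheaves $\OO_X(mD)s$. This is the same sheaf. The operators~\eqref{operator} preserve the filtration. Conversely, an operator which preserves it sends $s$ to $fs$ with $f$ holomorphic, and its symbol then preserves $\OO_X$ and $\OO_X(-D)$, so is a vector field tangent to $D$.
\end{Remark}

We shall use one identity repeatedly. If two connections on a line bundle satisfy $\nabla s=0$ and $\nabla's'=0$ for frames $s$ and $s'=gs$, then applying their difference to $s'$ gives
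\begin{equation}\label{difference}
\nabla-\nabla'=dg/g.
\end{equation}

\subsection{Prequantization on the complement}

We first recall Weil's construction~\cite[Ch.~V, no.~4]{Weil}, which requires no compactness. Chern classes are taken in $H^2(U,\ZZ(1))$, by means of the exponential sequence.

\begin{Proposition}\label{weil}
Let $\cA$ be a locally trivial log Picard algebroid and let $\nu\in H^2(U,\ZZ(1))$. Then $\cA|_U$ has a prequantization $\LL$ with $c_1(\LL)=\nu$ if and only if $\nu_\CC=c(\cA)$.
\end{Proposition}

\begin{proof}
Choose a sufficiently fine open cover $(U_p)$ of $U$ whose nonempty finite intersections are contractible, and flat connections $\nabla^p$ of $\cA$ over $U_p$. Write $\nabla^p-\nabla^q=dh_{pq}$ with $h_{pq}$ holomorphic. By definition, the constants $(\delta h)_{pqr}=h_{qr}-h_{pr}+h_{pq}$ represent $c(\cA)$.

If $\LL$ is a prequantization, with frames $t_q=g_{pq}t_p$, we may take $\nabla^p=\nabla^{t_p}$ and, by~\eqref{difference}, $h_{pq}=\log g_{pq}$. Then $\delta h$ also represents $c_1(\LL)$.

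Conversely, if $\nu_\CC=c(\cA)$, we can add constants to the $h_{pq}$ so that $\delta h$ is a $\ZZ(1)$-valued cocycle representing $\nu$. Then $g_{pq}=\exp h_{pq}$ is a cocycle, and defines a line bundle $\LL$ with frames $t_q=g_{pq}t_p$ and $c_1(\LL)=\nu$. By~\eqref{bracket}, the maps $\nabla^p_\xi+fe\mapsto\nabla^{t_p}_\xi+f$ are isomorphisms $\cA\to\cA_\LL$ over $U_p$. They agree on overlaps, because $\nabla^p-\nabla^q=dh_{pq}=\nabla^{t_p}-\nabla^{t_q}$.
\end{proof}

\subsection{Extension across the divisor}

We now show that the divisor imposes no further condition.

\begin{Proposition}\label{extension}
Let $\cA$ be a locally trivial log Picard algebroid. Every prequantization $\LL$ of $\cA|_U$ extends uniquely to a prequantization $\MM\subset j_*\LL$ of $\cA$.
\end{Proposition}

\begin{proof}
Through the isomorphism $\cA|_U\cong\cA_\LL$, the algebroid $\cA$ acts on $j_*\LL$, and a flat connection of $\cA$ over an open set $V\subset X$ induces an ordinary flat connection on $\LL|_{V^\circ}$. Call a frame $s$ of $\LL|_{V^\circ}$ \emph{admissible} on $V$ if $\nabla s=0$ for some flat connection $\nabla$ of $\cA$ defined on all of $V$.

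Admissible frames exist near every point of $X$. Indeed, take a polydisc $V$ carrying a flat connection $\nabla$ of $\cA$, and let $t$ be a nonzero multivalued horizontal section of $\LL|_{V^\circ}$. It vanishes nowhere, and continuation along $\gamma_a$ multiplies it by a nonzero constant, which we write as $\exp(2\pi i\lambda_a)$. Then
\[
s=z_1^{-\lambda_1}\cdots z_k^{-\lambda_k}\,t
\qquad\text{is single-valued and is annihilated by}\qquad
\nabla+\sum_{a\leq k}\lambda_a\frac{dz_a}{z_a}.
\]
The added form is closed and logarithmic, so this is again a flat connection of $\cA$ over $V$, and $s$ is admissible.

If $s$ and $s'=gs$ are admissible on the same open set, with connections $\nabla$ and $\nabla'$, then $dg/g=\nabla-\nabla'$ by~\eqref{difference}. A difference of connections of $\cA$ is a logarithmic form, so $g$ is a unit of $\OO_X(*D)$ by Lemma~\ref{unit}. The subsheaves $\OO_X(*D)\,s$ of $j_*\LL$ therefore agree on overlaps, and define a meromorphic line bundle $\MM$ with $\MM|_U=\LL$. In an admissible frame $s$ with connection $\nabla$, the action of $\cA$ is
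\[
(\nabla_\xi+fe)(hs)=(\xi(h)+fh)\,s.
\]
Comparing with~\eqref{operator}, we see that the action is an isomorphism $\cA\to\cA_\MM$.

Finally, any prequantization of $\cA$ extending $\LL$ embeds in $j_*\LL$ by restriction. Each of its local frames $s$ is annihilated by $\nabla^s$, hence admissible, so it coincides with $\MM$.
\end{proof}

\begin{Theorem}\label{main}
Let $D$ be a normal crossings divisor in a complex manifold $X$. A locally trivial log Picard algebroid $\cA$ on $(X,D)$ is isomorphic to the Atiyah algebroid of a meromorphic line bundle if and only if it has integral periods on $U=X\setminus D$.

More precisely, for $\nu\in H^2(U,\ZZ(1))$, there is a prequantization $\MM$ of $\cA$ with $c_1(\MM|_U)=\nu$ if and only if $\nu_\CC=c(\cA)$.
\end{Theorem}

\begin{proof}
A prequantization of $\cA$ restricts to one of $\cA|_U$, and by Proposition~\ref{extension} every prequantization of $\cA|_U$ arises in this way. Now apply Proposition~\ref{weil}.
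\end{proof}

\begin{Example}
The Deligne line bundle~\cite{Deligne91}, discussed in~\cite[Example 3.25]{GL}, shows how meromorphic transition functions arise and why local triviality is needed. Let $X=\CC^2$ and $D=\{xy=0\}$. The bundle $\LL$ on $U$ has a frame $s_w$ for each local branch $w$ of $\log y$, and a connection $\nabla$, with
\[
s_{w+2\pi i}=x\,s_w,\qquad \nabla s_w=\frac{w}{2\pi i}\frac{dx}{x}\,s_w.
\]
The curvature $B=\frac{1}{2\pi i}\frac{dy}{y}\wedge\frac{dx}{x}$ is logarithmic, so the operators $\nabla_\xi+f$ with $\xi\in\tlogd$ and $f\in\OO_X$ form a log Picard algebroid $\cA$ extending $\cA_\LL$. Over $\{y\neq0\}$ the frames $s_w$ are admissible, for the flat connections $\nabla-\frac{w}{2\pi i}\frac{dx}{x}$, and their transition function $x$ vanishes along the divisor. Around the origin $\LL$ has no frame at all, since $B$ has a nonzero period on every torus $|x|=|y|=\varepsilon$. Hence $\LL$ does not extend there, and $\cA$ is not locally trivial.
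\end{Example}

\section{Classification in the projective case}\label{sec 4}

We now assume that $X$ is projective and that $D$ has simple normal crossings, and restate Theorem~\ref{main} in terms of the mixed Hodge structure of $U$. We use the following descriptions from~\cite[3.1.8 and \S3.2]{Deligne71}. Restriction of forms identifies $K=\Omega^\bullet_X(\log D)$ with $Rj_*\CC_U$ in the derived category, so $\HH^m(X,K)=H^m(U,\CC)$. The subspace $F^1H^2(U,\CC)$ is the kernel of the map to $H^2(X,\OO_X)$ induced by $K\to\OO_X$. The subspace $W_3H^2(U,\CC)$ is the image of $\HH^2(X,\tau_{\leq1}K)$, where
\[
\tau_{\leq1}K=[\OO_X\overset{d}{\to}\zlog]
\]
is the canonical truncation. As in~\cite{GL}, $W_3H^2(U,\ZZ(1))$ is defined in the same way from $\tau_{\leq1}Rj_*\ZZ(1)$. For $\Lambda=\CC$ or $\ZZ(1)$, the truncation triangle gives $\HH^1(X,\tau_{\leq1}Rj_*\Lambda)=H^1(U,\Lambda)$ and an exact sequence
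\begin{equation}\label{weight}
0\to\HH^2(X,\tau_{\leq1}Rj_*\Lambda)\to H^2(U,\Lambda)\to H^0(X,R^2j_*\Lambda).
\end{equation}
Thus a class lies in $W_3$ exactly when every point of $X$ lies in a polydisc $V$ such that the class vanishes on $V^\circ$.

\begin{Theorem}[{\cite[Theorem 2.14]{GL}}]\label{classification}
The map $\cA\mapsto c(\cA)$ is a bijection from isomorphism classes of locally trivial log Picard algebroids to $F^1H^2(U,\CC)\cap W_3H^2(U,\CC)$.
\end{Theorem}

\begin{proof}
By~\eqref{bracket}, these algebroids are the ones locally isomorphic to $\cA_{\OO_X(*D)}$, whose automorphisms are the maps $\nabla_\xi+fe\mapsto(\nabla+\alpha)_\xi+fe$ with $\alpha\in\zlog$. They are therefore classified by $[\cA]\in H^1(X,\zlog)$. The sequence of complexes $0\to\zlog[-1]\to\tau_{\leq1}K\to\OO_X\to0$, together with~\eqref{weight}, gives an exact sequence
\[
H^1(U,\CC)\to H^1(X,\OO_X)\to H^1(X,\zlog)\to W_3H^2(U,\CC)\to H^2(X,\OO_X).
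\]
Restricting the complexes to $U$ shows that the third arrow is $[\cA]\mapsto c(\cA)$, up to sign. The map $H^1(X,\CC)\to H^1(X,\OO_X)$ is onto by the Hodge decomposition of $X$, and it factors through the first arrow. Hence the third arrow is injective. Its image is the kernel of the last arrow, which is $F^1\cap W_3$.
\end{proof}

The meromorphic N\'eron--Severi group $\NS(X,D)$ of~\cite{GL} consists of the classes $\nu\in W_3H^2(U,\ZZ(1))$ with $\nu_\CC\in F^1H^2(U,\CC)$. We recover their description of the Chern classes and of the prequantizable algebroids~\cite[Theorem 3.11 and Corollary 3.23]{GL}.

\begin{Corollary}
The classes $c_1(\MM|_U)$ of meromorphic line bundles are exactly the elements of $\NS(X,D)$. A locally trivial log Picard algebroid $\cA$ is prequantizable if and only if $c(\cA)$ lies in the image of $\NS(X,D)$, and the isomorphism classes of such algebroids correspond to the elements of $\NS(X,D)$ modulo torsion.
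\end{Corollary}

\begin{proof}
For a polydisc $V$, the space $V^\circ$ is homotopy equivalent to a torus, so $H^2(V^\circ,\ZZ(1))$ injects into $H^2(V^\circ,\CC)$. Hence $\nu\in W_3$ if and only if $\nu_\CC\in W_3$. By Theorem~\ref{classification}, $\NS(X,D)$ is then the set of $\nu\in H^2(U,\ZZ(1))$ such that $\nu_\CC=c(\cA)$ for some locally trivial $\cA$, and this $\cA$ is unique up to isomorphism. All three assertions now follow from Theorem~\ref{main}, the last because $U$ has the homotopy type of a finite complex, so that the kernel of $\nu\mapsto\nu_\CC$ is the torsion subgroup.
\end{proof}

\end{document}
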